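\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Semi-positivity and first order thickenings]
{Semi-positivity of a line bundle and its restriction to a first order thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}

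\begin{abstract}
We show that the semi-positivity of a big line bundle on a projective manifold is decided on an explicit thickening of its augmented base locus. For a nef and big line bundle on a surface, semi-positivity implies unitary flatness on twice the fundamental cycle of the null locus. The converse holds under a numerical condition, which is satisfied whenever the null locus is irreducible. Along a submanifold of any codimension with Griffiths negative normal bundle, Koike's first obstruction class is the only obstruction to semi-positivity. As a consequence, Koike's conjecture on the flatness of semi-positive line bundles is false, even on projective surfaces. We prove the conjecture when the conormal bundle is not pseudo-effective, and along hypersurfaces with flat normal bundle whose line bundle is semi-positive.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic line bundle $L$ on a complex manifold $X$ is called {\it semi-positive} if it has a $C^\infty$ Hermitian metric whose curvature is positive semi-definite everywhere. Suppose that $L$ is topologically trivial on a compact connected K\"ahler submanifold $Y$. In \cite{K21}, Koike defined a class $u_1(Y,X,L)\in H^1(Y,N_{Y/X}^*)$ which vanishes exactly when $L$ is unitary flat on the first infinitesimal neighborhood of $Y$. He proved that it vanishes if $L$ is semi-positive \cite[Theorem 1.4]{K21}. From this he deduced that a nef and big line bundle on a surface need not be semi-positive \cite[Theorem 1.2]{K21}, a question raised in \cite{FT}. He expected much more to be true.

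\begin{conjecture}[{\cite[Conjecture 1.1]{K21}}]\label{conj}
If $L$ is semi-positive and $L|_Y$ is topologically trivial, then $L$ is unitary flat on a neighborhood of $Y$.
\end{conjecture}

Koike's obstruction has since been applied to Grauert's original example by Zhang \cite{Zh}, and extended to singular subvarieties and to higher order by Wu \cite{W}. These results give necessary conditions for semi-positivity. A converse was obtained in \cite[Theorem 1.5]{K21} for a smooth curve of genus $g$ in a surface with $(Y^2)\leq\min\{-1,2-2g\}$. In that range, $u_1=0$ forces flatness on a whole neighborhood.

In this paper we give conditions which are both necessary and sufficient, by constructing semi-positive metrics where no flat metric exists. We begin with a nef and big line bundle $L$ on a surface. Its {\it null locus} $E=\bigcup E_i$ is the union of the irreducible curves with $(L.E_i)=0$. The {\it fundamental cycle} $Z$ is the smallest divisor $\sum z_iE_i$ with all $z_i\geq1$ and all $(Z.E_i)\leq0$.

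\begin{theorem}\label{thm:surface}
Let $L$ be a nef and big line bundle on a non-singular projective surface $X$, and let $E$ and $Z$ be as above. \\
$(i)$ If $L$ is semi-positive, then $L$ is unitary flat on the scheme $2Z$. \\
$(ii)$ The converse holds if the union $B$ of the curves $E_i$ with $(Z.E_i)=0$ is empty or contracts to smooth points and rational singularities. In particular, if $E$ is a disjoint union of irreducible curves, with arbitrary singularities, then $L$ is semi-positive if and only if it is unitary flat on $2E$. \\
$(iii)$ Let $E$ be arbitrary, and let $\mu$ be a composition of blow-ups at points over $E$ such that $\widetilde E:=\mu^{-1}(E)_{\rm red}$ has simple normal crossings. Then the following are equivalent:
\begin{itemize}
\item[$(a)$] $L$ has a metric with locally bounded plurisubharmonic weights.
\item[$(b)$] $L$ has a metric with continuous plurisubharmonic weights.
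\item[$(c)$] $f^*L$ is semi-positive for some surjective morphism $f\colon X'\to X$ from a non-singular projective surface.
\item[$(d)$] $\mu^*L$ is unitary flat on $\widetilde E$.
\end{itemize}
\end{theorem}

The next result is the converse of Koike's obstruction theorem in every dimension and codimension. For curves in surfaces it replaces the degree bound of \cite[Theorem 1.5]{K21} by $(Y^2)<0$.

\begin{theorem}\label{thm:negative}
Let $Y$ be a compact K\"ahler submanifold of a complex manifold $X$ with Griffiths negative normal bundle, and let $L|_Y$ be topologically trivial. Then $L$ is semi-positive on a neighborhood of $Y$ if and only if $u_1(Y,X,L)=0$. If $Y$ is a hypersurface and $L\otimes[Y]^{-m}$ is semi-positive for some $m>0$, this is also equivalent to the semi-positivity of $L$ on $X$.
\end{theorem}

Theorem \ref{thm:surface} rests on a general principle, in which the restriction of $L$ need not be topologically trivial. We say that $L$ is semi-positive on a possibly non-reduced subspace if it has smooth plurisubharmonic local weights which patch modulo the ideal of the subspace; see \S\ref{sec:metrics}. This holds, for example, if the restriction of $L$ is unitary flat or semi-ample.

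\begin{theorem}\label{thm:extension}
Let $L$ be a line bundle and $A$ an ample line bundle on a projective manifold $X$. Let $\cI$ be the ideal sheaf generated by some global sections of $L^m\otimes A^{-1}$, where $m>0$. Then $L$ is semi-positive if and only if it is semi-positive on the subspace defined by $\cI^2$.
\end{theorem}

\begin{theorem}\label{thm:keel}
Let $L$ be a big line bundle on a projective manifold $X$ which is semi-positive on its reduced augmented base locus $\mathbb B_+(L)$. Then $f^*L$ is semi-positive for some generically finite surjective morphism $f\colon X'\to X$ from a projective manifold. Moreover, $L$ has a metric with continuous plurisubharmonic weights.
\end{theorem}

Koike's example shows that $\cI^2$ cannot be replaced by $\cI$ in Theorem \ref{thm:extension}, and that $f$ cannot be omitted in Theorem \ref{thm:keel}. Theorem \ref{thm:keel} is a metric analogue of Keel's semi-ampleness theorem in positive characteristic \cite{Ke}, with a ramified covering in the role of the Frobenius morphism. In characteristic zero, semi-ampleness is decided on a sufficiently large thickening \cite{Bi}. Metrics on $L$ were compared with metrics on its restriction in \cite{K15}, for a hypersurface with a holomorphic tubular neighborhood.

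When the normal bundle is far from negative, Conjecture \ref{conj} is true.

\begin{theorem}\label{thm:flat}
Let $Y$ be a compact connected K\"ahler submanifold of a complex manifold $X$. Let $L$ be a semi-positive line bundle with $L|_Y$ topologically trivial. \\
$(i)$ Assume that $\cO(1)$ on the bundle of lines in $N_{Y/X}$ is not pseudo-effective; for a hypersurface, this means that $N_{Y/X}^{-1}$ is not pseudo-effective. Then every smooth semi-positive metric on $L$ is flat on a neighborhood of $Y$. \\
$(ii)$ Assume that $Y$ is a hypersurface, $N_{Y/X}$ is topologically trivial, and $[Y]$ is semi-positive near $Y$. Then both $[Y]$ and $L$ are unitary flat on a neighborhood of $Y$.
\end{theorem}

Part $(i)$ answers \cite[Problem 5.3]{K21}; compare Ottem's global result for ample normal bundles \cite{Ot}. Part $(ii)$ proves \cite[Conjecture 5.2]{K21} and strengthens \cite[Theorems 1.3 and 1.6]{K21}. Building on Brunella's work \cite{Br}, Koike proved the flatness of $[Y]$ in $(ii)$ for compact K\"ahler $X$ \cite[Corollary 1.5]{K24}. For non-compact K\"ahler $X$ he proved it, also for singular divisors, unless every neighborhood of $Y$ contains a family of compact hypersurfaces \cite[Theorem 1.3]{K25}. For smooth $Y$ we remove this alternative and the K\"ahler assumption on $X$, and we treat every $L$. The statement on $[Y]$ for non-compact surfaces is a conjecture of Koike and Ogawa; see \cite[\S2]{CFSTZ}.

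\begin{corollary}\label{cor}
$(i)$ There are a finite surjective morphism $f\colon X'\to X$ of non-singular projective surfaces and a nef and big line bundle $L$ on $X$ such that $f^*L$ is semi-positive and $L$ is not. Conjecture \ref{conj} fails for $f^*L$ along a smooth curve. \\
$(ii)$ Let $Y$ be a smooth compact curve of genus $g$ in a non-singular surface $X$. Conjecture \ref{conj} holds if $(Y^2)>0$, if $(Y^2)\leq\min\{-1,-g\}$, or if $(Y^2)=0$ and $(Y,X)$ is not of Ueda's class $(\gamma)$. \\
$(iii)$ For all integers $1\leq e\leq g-1$, it fails for some curve of genus $g$ with $(Y^2)=-e$.
\end{corollary}

Our metrics are obtained by patching local weights and absorbing the error in a function comparable to a squared distance. For strictly plurisubharmonic weights this is a classical method \cite{Ri,De}. The observation here is that strictness is unnecessary when the error vanishes to second order. Theorem \ref{thm:surface} $(i)$ combines Koike's study of leading Taylor terms \cite[\S3]{K21} with Laufer's algorithm for the fundamental cycle \cite{Lau}. The use of Stokes' theorem in Theorem \ref{thm:flat} is of the same kind as in \cite{K25}, where it is traced to Demailly, Nemirovski and Fu--Shaw.

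In \S2 we fix definitions and prove two local lemmata. In \S3 we prove Theorems \ref{thm:negative}, \ref{thm:extension} and \ref{thm:flat}, and the necessary condition along an exceptional curve. In \S4 we deduce Theorems \ref{thm:keel} and \ref{thm:surface} and Corollary \ref{cor}. In \S5 we list the cases left open.

\section{Preliminaries}

\subsection{Semi-positivity and flatness on a subspace}\label{sec:metrics}

We write $dd^c=\ii\partial\db$, and we identify real $(1,1)$-forms with Hermitian forms. The weight of a metric $h$ in a local frame $e$ is $\varphi=-\log|e|_h^2$, and the curvature is $dd^c\varphi$. Replacing $e$ by $e\exp F$ replaces $\varphi$ by $\varphi-2\re F$.

Let $W\subset X$ be the compact subspace defined by a coherent ideal $\cJ$. Let $\cE(\cJ)$ be the sheaf of functions locally of the form $\re\sum a_\nu g_\nu$, with $a_\nu$ smooth and $g_\nu\in\cJ$. We say that $L$ is {\it semi-positive on $W$} if there are open sets $V_j\subset X$ covering $W$, frames $e_j$ of $L$ on $V_j$, and smooth plurisubharmonic functions $\psi_j$ on $V_j$ such that
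\begin{equation}\label{eq:def}
\psi_k-\psi_j+\log|e_k/e_j|^2\in\cE(\cJ)\quad\text{on }V_j\cap V_k.
\end{equation}
For a submanifold this is the usual semi-positivity of $L|_W$. If $f\colon X'\to X$ is holomorphic and $\cJ\cO_{X'}\subset\cJ'$, such data pull back to the subspace defined by $\cJ'$.

We say that $L$ is {\it unitary flat on $W$} if the frames can be chosen so that, at each point of $W$, every $e_k/e_j$ is congruent modulo $\cJ$ to a constant in $\mathrm U(1)$. Then \eqref{eq:def} holds with $\psi_j=0$. If instead $L^\ell|_W$ is generated by sections with local lifts $\sigma_{a,j}e_j^\ell$, it holds with $\psi_j=\ell^{-1}\log\sum_a|\sigma_{a,j}|^2$. By the definition of Koike's class \cite[\S3.2]{K21}, $u_1(Y,X,L)=0$ if and only if $L$ is unitary flat on the subspace defined by $\cI_Y^2$.

Data as in \eqref{eq:def} give a smooth metric on $L$ over $X$ as follows. Complete $\{V_j\}$ to a covering of $X$ by open sets disjoint from $W$, with arbitrary frames and $\psi_j=0$. Let $h_j$ be the metric on $V_j$ with weight $\psi_j$, and let $\{\chi_j\}$ be a subordinate partition of unity. Put $h:=\prod_kh_k^{\chi_k}$. Since $\cE(\cJ)$ is a module over the real smooth functions, the weights $\varphi_j$ of $h$ satisfy
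\begin{equation}\label{eq:patch}
\varphi_j-\psi_j\in\cE(\cJ).
\end{equation}

\subsection{Curves on surfaces}\label{sec:curves}

Let $L$ be nef and big on a non-singular projective surface. By the Hodge index theorem, its null locus $E$ has finitely many components, and their intersection matrix is negative definite. Hence $Z$ exists \cite{Ar}. There is also an effective divisor $G$ with support $E$ and $(G.E_i)<0$ for all $i$.

Let $F$ be any divisor supported on $E$. As $L$ is big, $L^{m_0}\otimes[F]^{-1}$ is effective for some $m_0$. It follows that for large $m$ the bundle $L^m\otimes[F]^{-1}$ has positive degree on every curve not contained in $E$. It also has positive self-intersection. Therefore, for large $m$, the bundle $L^m\otimes[G]^{-1}$ is ample by Nakai's criterion, and $L^m\otimes[Z]^{-1}$ is nef and big with null locus $B$.

Suppose that $B$ contracts to smooth points and rational singularities. This is a numerical condition, and it implies that $B$ is a disjoint union of trees of smooth rational curves \cite{Ar}. There are arbitrarily small neighborhoods $U$ which deformation retract onto $B$ and satisfy $H^1(U,\cO_U)=0$. By the exponential sequence, a line bundle of degree zero on every component of $B$ is trivial on $U$.

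Finally let $Y$ be a smooth compact curve with $(Y^2)=0$ in any non-singular surface $X$. Suppose that $(Y,X)$ is of finite type $n$ in the sense of Ueda. Then $[Y]$ is unitary flat on $nY$. Moreover, for each $a>n$ there is a smooth strictly plurisubharmonic function $\Phi$ on a punctured neighborhood of $Y$ with $\Phi\to\infty$ and $\Phi=O({\rm dist}(\cdot,Y)^{-a})$ along $Y$ \cite[Theorem 1]{U}. The pair is of {\it class $(\gamma)$} if it is not of finite type and $[Y]$ is not unitary flat on any neighborhood of $Y$.

\subsection{Two fundamental lemmata}

\begin{lemma}\label{lem:error}
Let $\cI$ be generated by holomorphic functions $s_1,\dots,s_N$, and let $r\in\cE(\cI^2)$. Locally there is a constant $C$ such that, for all tangent vectors $\xi$,
\[
|dd^cr(\xi)|\leq C\sum_a\left(|ds_a(\xi)|^2+|s_a|^2|\xi|^2\right).
\]
\end{lemma}

\begin{proof}
For a smooth function $c$ we have
\[
\partial\db(c\,s_as_b)=(s_a\,ds_b+s_b\,ds_a)\wedge\db c+s_as_b\,\partial\db c.
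\]
Now use $2xy\leq x^2+y^2$.
\end{proof}

The second lemma extends computations of \cite[\S3.3, \S3.4]{K21} to every order.

\begin{lemma}\label{lem:leading}
Let $d\geq1$, and let $\varphi$ be a smooth plurisubharmonic function on a bidisc $\Delta^2$ with
\[
\varphi(z,w)=\sum_{p+q=d}\varphi^{(p,q)}(z)\,w^p\overline w^q+O(|w|^{d+1}).
\]
Put $b:=\varphi^{(d/2,d/2)}$ if $d$ is even, and $b:=0$ if $d$ is odd. \\
$(i)$ We have $b\geq0$, and $\log b$ is subharmonic unless $b\equiv0$. \\
$(ii)$ If $b\equiv0$, then $\varphi^{(d,0)}$ is holomorphic and $\varphi=2\re(\varphi^{(d,0)}w^d)+O(|w|^{d+1})$.
\end{lemma}

\begin{proof}
The leading term $\Psi=\lim_{\varepsilon\to+0}\varepsilon^{-d}\varphi(z,\varepsilon w)$ is plurisubharmonic on $\Delta\times\mathbb C$. So is its average $b(z)|w|^d$ under the rotations of $w$. Hence $b\geq0$. Substituting $w=\exp(F(z)/d)$, we see that $b\exp(\re F)$ is subharmonic for every holomorphic $F$. This is the standard criterion for $(i)$.

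If $b\equiv0$, the semi-positive form $dd^c\Psi$ has average zero under the rotations, so it vanishes. The equation $\Psi_{w\overline w}=0$ removes the terms with $p,q>0$. The equation $\Psi_{w\overline z}=0$ then says that $\varphi^{(d,0)}$ is holomorphic.
\end{proof}

\section{Metrics with semi-positive curvature near a subspace}

\subsection{Extension from the first order thickening}

\begin{proposition}\label{prop:ext}
Let $X$ be compact. Let $A$ be a line bundle with a smooth metric $h_A$ whose curvature $\omega$ is semi-positive, and positive outside a closed set $B$. Let $s_1,\dots,s_N\in H^0(X,L^m\otimes A^{-1})$, where $m>0$, generate the ideal $\cI$. Let $h$ be a smooth metric on $L$ whose weights are locally sums of a smooth plurisubharmonic function and a section of $\cE(\cI^2)$. Assume that the curvature $\theta$ of $h$ is semi-positive near $B$. Put $\rho:=\sum|s_a|^2$, using the metric $h^mh_A^{-1}$. Then for large $t$ the metric
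\[
h\cdot(1+t\rho)^{-1/m}
\]
has semi-positive curvature, which is positive outside $B\cup\{\rho=0\}$.
\end{proposition}

\begin{proof}
Let $\nabla$ be the Chern connection of $L^m\otimes A^{-1}$, and put $P(\xi):=\sum|\nabla_\xi s_a|^2$. Then
\[
dd^c\rho=P-\rho\,(m\theta-\omega),\qquad \ii\partial\rho\wedge\db\rho\leq\rho P.
\]
So the new curvature $\theta_t=\theta+m^{-1}dd^c\log(1+t\rho)$ satisfies
\begin{align}
m(1+t\rho)\theta_t&=m\theta+t\rho\,\omega+tP-\frac{t^2}{1+t\rho}\ii\partial\rho\wedge\db\rho\notag\\
&\geq m\theta+t\rho\,\omega+\frac{t}{1+t\rho}P.\label{eq:key}
\end{align}
There is a constant $C>0$ such that, on $X$,
\[
m\theta\geq-C(P+\rho\,\omega)\qquad\text{and}\qquad m\theta\geq-C\omega.
\]
Indeed, both inequalities are trivial on an open neighborhood of $B$. On its compact complement $\omega$ is positive, so the second is clear and the first follows from Lemma \ref{lem:error}.

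Take $t>\max\{2C,2C^2\}$. Where $\rho\leq1/(2C)$ we have $t/(1+t\rho)\geq C$, so \eqref{eq:key} is at least $(t-C)\rho\,\omega$. Where $\rho\geq1/(2C)$ it is at least $(t\rho-C)\omega$, and $t\rho>C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
The ``only if'' part is clear. For the converse, apply Proposition \ref{prop:ext} with $B=\emptyset$ to the metric in \eqref{eq:patch} for $\cJ=\cI^2$.
\end{proof}

\subsection{Submanifolds with negative normal bundle}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The necessity of $u_1=0$ is \cite[Theorem 1.4]{K21}. Assume that $u_1=0$. By \eqref{eq:patch}, $L$ has a smooth metric $h$ whose weights lie in $\cE(\cI_Y^2)$. Let $\theta$ be its curvature.

Cover $Y$ by finitely many small charts $(z_j,w_j)$ in which $Y=\{w_j=0\}$. Put $Q_j:=|dw_j|^2+|w_j|^2|dz_j|^2$. Lemma \ref{lem:error} gives $\theta\geq-CQ_j$.

Fix a Griffiths negative metric on $N_{Y/X}$, with matrix $(g^j_{ab})$ in the $j$-th chart, connection $\nabla$ and curvature $R$. Put $q_j:=\sum g^j_{ab}(z_j)w_j^a\overline{w_j^b}$. Regard $w_j$ as a holomorphic section of the pull-back of $N_{Y/X}$ by the projection $z_j$. Then, for some $c>0$,
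\[
dd^cq_j=|\nabla w_j|^2-\langle Rw_j,w_j\rangle\geq2c\,Q_j.
\]
On the overlaps we have $q_k-q_j=O(|w_j|^3)$. Let $\rho:=\sum\chi_kq_k$ for a partition of unity $\{\chi_k\}$. Then $r_j:=\rho-q_j$ is smooth and $O(|w_j|^3)$. Its second derivatives of types $w\overline w$, $w\overline z$ and $z\overline z$ are $O(|w_j|)$, $O(|w_j|^2)$ and $O(|w_j|^3)$, respectively. Thus $|dd^cr_j|\leq C'|w_j|\,Q_j$, and $dd^c\rho\geq c\,Q_j$ near $Y$. It follows that $h_1:=h\exp(-C\rho/c)$ is semi-positive on a neighborhood $V$ of $Y$.

For the last assertion we glue as in \cite[\S4.3]{K21}. A semi-positive metric on $L\otimes[Y]^{-m}$ and the canonical section of $[Y]$ define a singular metric $h_2$ on $L$. Its weights are plurisubharmonic, are smooth outside $Y$, and tend to $-\infty$ along $Y$. Take a neighborhood $V'\Subset V$ of $Y$. After multiplying $h_2$ by a constant, its weights exceed those of $h_1$ by more than $1$ near $\partial V'$. Take a regularized maximum of the two weights on $V'$, and the weight of $h_2$ elsewhere. This is a smooth semi-positive metric on $X$.
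\end{proof}

\subsection{Linearization along an exceptional curve}

\begin{proposition}\label{prop:2Z}
Let $E=\bigcup E_i$ be a compact curve with negative definite intersection matrix in a non-singular surface $X$, and let $Z$ be its fundamental cycle. If $L$ is semi-positive near $E$ and $(L.E_i)=0$ for all $i$, then $L$ is unitary flat on $2Z$.
\end{proposition}

\begin{proof}
Fix a smooth semi-positive metric. In Steps 1--4 we assume that $E$ has simple normal crossings. We use bidiscs in which $E$ is $\{w=0\}$ or $\{zw=0\}$.

Let $D=\sum d_iE_i$ with all $d_i\geq1$. Call a local frame {\it $D$-adapted} if its weight vanishes to order at least $d_i$ along $E_i$ for each $i$. Call $D$ {\it admissible} if there is a $D$-adapted frame near every point of $E$.

\smallskip
{\it Step 1. If $D$ is admissible, then $L$ is unitary flat on $D$.}
Let $\exp F$ be the ratio of two $D$-adapted frames near $x\in E$. Along $E_i=\{w=0\}$ we have $\re F=O(|w|^{d_i})$. So $F$ equals the imaginary constant $F(x)$ on $E_i$. The first non-zero term in the expansion of $F-F(x)$ in $w$ then has degree at least $d_i$. At a node the same holds for the other branch. Hence $F-F(x)\in\cO(-D)$.

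\smallskip
{\it Step 2. The reduced divisor $E$ is admissible.}
The curvature restricts to a non-negative measure of mass zero on each $E_i$. So the weights are harmonic on each $E_i$. Scale a frame so that $\varphi(0,0)=0$. Write $\varphi(z,0)=2\re a(z)$ and, at a node, $\varphi(0,w)=2\re c(w)$, where $a$ and $c$ are holomorphic and vanish at $0$. At a smooth point put $c=0$. After multiplying the frame by $\exp(a(z)+c(w))$, the weight vanishes on $E$.

\smallskip
{\it Step 3. Let $D$ be admissible. If $d_i$ is odd or $(D.E_i)>0$, then $D+E_i$ is admissible.}
Put $d=d_i$. Apply Lemma \ref{lem:leading} to the weights of $D$-adapted frames, in charts with $E_i=\{w=0\}$. At a node with $E_k=\{z=0\}$, the derivatives of $\varphi$ in $z,\overline z$ of order less than $d_k$ vanish on $E_k$. Differentiating in $w,\overline w$, we obtain
\begin{equation}\label{eq:node}
\varphi^{(p,q)}(z)=O(|z|^{d_k}).
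\end{equation}

We claim that $b\equiv0$ in every chart. This is clear if $d$ is odd, so let $d$ be even. By Step 1, a change of $D$-adapted frame alters only the coefficients $\varphi^{(d,0)}$ and $\varphi^{(0,d)}$ of the leading term. Hence $b\,|dw|^d$ is independent of the frame and of the coordinates. Suppose that it is not identically zero on the connected curve $E_i$. By Lemma \ref{lem:leading} $(i)$, the functions $\log b$ are then the subharmonic weights of a singular metric on $N_{E_i/X}^{-d/2}$, in the frames $(dw)^{d/2}$. By \eqref{eq:node}, the measure $(2\pi)^{-1}dd^c\log b$ has mass at least $d_k/2$ at each point of $E_i\cap E_k$. Its total mass is the degree of the bundle, so
\[
-\frac d2(E_i^2)\geq\sum_{k\neq i}\frac{d_k}2(E_k.E_i).
\]
This says that $(D.E_i)\leq0$, contrary to the assumption. The claim follows.

By Lemma \ref{lem:leading} $(ii)$, $F:=\varphi^{(d,0)}(z)w^d$ is holomorphic and $\varphi-2\re F=O(|w|^{d+1})$. At a node, $F$ is divisible by $z^{d_k}$ by \eqref{eq:node}. So the frame multiplied by $\exp F$ is $(D+E_i)$-adapted.

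\smallskip
{\it Step 4. The divisor $2Z$ is admissible.}
Start from $D=E\leq2Z$ and apply Step 3 as long as possible. The inequality $D\leq2Z$ is preserved. Indeed, if $d_i=2z_i$, then $d_i$ is even and $(D.E_i)\leq(2Z.E_i)\leq0$, so Step 3 is not applied to $E_i$. The process therefore stops. At that point all $d_i$ are even and all $(D.E_i)\leq0$. Thus $D/2\geq Z$ by the minimality of $Z$, and $D=2Z$.

\smallskip
{\it Step 5. The general case.}
Let $\mu\colon\widetilde X\to X$ and $\widetilde E$ be as in Theorem \ref{thm:surface} $(iii)$. The curve $\widetilde E$ is again negative definite; let $\widetilde Z$ be its fundamental cycle. As $(\mu_*\widetilde Z.E_i)=(\widetilde Z.\mu^*E_i)\leq0$, we have $\mu_*\widetilde Z\geq Z$. The $\mu$-exceptional divisor $\widetilde Z-\mu^*\mu_*\widetilde Z$ has non-positive degree on all $\mu$-exceptional curves, so it is effective. Hence $\widetilde Z\geq\mu^*Z$. By Steps 1 and 4, $\mu^*L$ is unitary flat on $2\mu^*Z$.

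Every fibre of $\mu$ is connected and simply connected. So $\mu^*L|_{2\mu^*Z}$ has a flat unitary frame near each fibre over $E$, unique up to $\mathrm U(1)$. Since $\mu_*\cO_{\widetilde X}=\cO_X$ and $R^1\mu_*\cO_{\widetilde X}=0$, the projection formula gives $\mu_*(\mu^*L|_{2\mu^*Z})=L|_{2Z}$. These frames therefore come from local frames of $L$, whose ratios are unitary constants modulo $\cO(-2Z)$.
\end{proof}

\subsection{An integral identity}\label{sec:stokes}

Let $Y$ be a compact connected smooth hypersurface of dimension $d\geq1$, with a K\"ahler form $\omega$. Let $\theta$ be the curvature of a smooth semi-positive metric on a line bundle which is topologically trivial on $Y$. Then $\int_Y\theta\wedge\omega^{d-1}=0$, so the pull-back of $\theta$ to $Y$ is zero. Let $s$ be the canonical section of $[Y]$, and put $\rho_0:=|s|^2$ for some smooth metric.

A neighborhood of $Y$ need not be K\"ahler, so we construct a substitute for $\omega^{d-1}$. Let $\gamma_0$ be a strictly positive $(d-1,d-1)$-form on $Y$ with $dd^c\gamma_0=0$. If $d=1$, take $\gamma_0=1$ and $\Gamma:=1$. If $d\geq2$, the $\partial\db$-lemma on $Y$ gives $\partial\gamma_0=\partial\db\beta$ with $\beta$ of type $(d-1,d-2)$. Then $\gamma:=\gamma_0+\partial\beta+\overline{\partial\beta}$ is real and closed. Choose a smooth retraction $p$ onto $Y$ whose differential is complex linear along $Y$, and put
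\[
\Gamma:=p^*\gamma+dd^c\rho_0\wedge p^*\omega^{d-2}.
\]
This form is real and closed.

At a point of $Y$, take a coframe $dz^1,\dots,dz^d$ of $Y$ which diagonalizes $\omega$ and $\gamma_0$. Pull it back by $p$, and add $dz^0:=dw$, where $w$ defines $Y$. At this point $dd^c\rho_0$ is a positive multiple of $\ii dw\wedge d\overline w$. So the $(d-1,d-1)$-part of $\Gamma$ is a combination, with positive coefficients, of all products of $d-1$ of the forms $\ii dz^a\wedge d\overline{z^a}$. It follows that, for $(1,0)$-covectors $\alpha,\alpha'$,
\begin{equation}\label{eq:pos}
\ii\alpha\wedge\overline\alpha\wedge\ii\alpha'\wedge\overline{\alpha'}\wedge\Gamma>0\qquad\text{whenever }\alpha\wedge\alpha'\neq0.
\end{equation}
By the compactness of $Y$ and of the Grassmannian, \eqref{eq:pos} holds on a neighborhood $V$ of $Y$. We take $V$ small and relatively compact.

Now take any smooth metric on $[Y]$, with curvature $\Theta$, and put $\psi:=-\log|s|^2$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi''>0$ on $(0,3)$, and $\chi'=1$ on $[3,\infty)$. For large $T$, the function $\chi(\psi-T)$ has compact support in $V$. By the Poincar\'e--Lelong formula,
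\[
dd^c\chi(\psi-T)=\chi'(\psi-T)\,\Theta+\chi''(\psi-T)\,\ii\partial\psi\wedge\db\psi-2\pi\delta_Y,
\]
where $\delta_Y$ is the current of integration. Pair this with the closed form $\theta\wedge\Gamma$, whose pull-back to $Y$ is zero. We get
\begin{equation}\label{eq:stokes}
\int_V\left(\chi'(\psi-T)\,\Theta+\chi''(\psi-T)\,\ii\partial\psi\wedge\db\psi\right)\wedge\theta\wedge\Gamma=0.
\end{equation}

\subsection{Linearization on a neighborhood}

\begin{proof}[Proof of Theorem \ref{thm:flat} $(i)$]
The exceptional divisor of the blow-up along $Y$ is K\"ahler, and its conormal bundle is $\cO(1)$. So we may assume that $Y$ is a hypersurface and $N_{Y/X}^{-1}$ is not pseudo-effective.

By Lamari's lemma \cite[Lemme 3.3]{Lam}, a line bundle on $Y$ is pseudo-effective if its curvature has non-negative integral against every strictly positive $dd^c$-closed $(d-1,d-1)$-form. Hence we can choose $\gamma_0$ with $\int_Y\Theta\wedge\gamma_0>0$. The operator $u\mapsto dd^cu\wedge\gamma_0$ on $Y$ is elliptic of index zero, and its kernel consists of the constants. Its image is therefore the space of top forms with integral zero. So we may choose the metric on $[Y]$ in such a way that $\Theta|_Y\wedge\gamma_0>0$ at every point.

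At points of $Y$, consider the Hermitian forms
\[
H(\alpha):=\ii\alpha\wedge\overline\alpha\wedge\Theta\wedge\Gamma,\qquad H'(\alpha):=\ii\alpha\wedge\overline\alpha\wedge dd^c\rho_0\wedge\Gamma.
\]
By \eqref{eq:pos}, $H'$ is semi-positive with kernel $\mathbb C\,dw$. By our choice, $H(dw)>0$. Hence $H+KH'$ is positive definite along $Y$ for large $K$. Multiply the metric of $[Y]$ by $\exp(-K\rho_0)$, keeping $\Gamma$ fixed. Then $H$ becomes positive definite along $Y$, and so near $Y$.

At each point, $\theta$ is a sum of forms $\ii\alpha\wedge\overline\alpha$. Thus for large $T$ both terms of the integrand in \eqref{eq:stokes} are non-negative. The first is positive wherever $\psi>T$ and $\theta\neq0$. Therefore $\theta=0$ on $\{\psi>T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat} $(ii)$]
Take $\gamma_0=\omega^{d-1}$ and a metric on $[Y]$ with $\Theta\geq0$. Both terms of the integrand in \eqref{eq:stokes} are non-negative, so both vanish for all large $T$. By \eqref{eq:pos}, $\theta$ is pointwise a multiple of $\ii\partial\psi\wedge\db\psi$ on a punctured neighborhood of $Y$. The same is true of $\Theta$, since we may take $L=[Y]$.

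Locally $\psi=-\log|w|^2+\varphi$ with $\varphi$ smooth. The form $-w\partial\psi=dw-w\partial\varphi$ is smooth and nowhere zero near $Y$. Rescale it to $\eta=dw+\sum a_\nu dz^\nu$, where $a_\nu=0$ on $Y$. From $\Theta\wedge\partial\psi=0$ we get $d\eta\wedge\eta=0$ outside $Y$, and by continuity on $Y$. The $(2,1)$-part of this equation is $\sum\db a_\nu\wedge dz^\nu\wedge\eta=0$, so the $a_\nu$ are holomorphic. By the Frobenius theorem, $\eta$ defines a non-singular holomorphic foliation which has $Y$ as a leaf. The function $|s|^2=e^{-\psi}$ is constant on the leaves.

Cover $Y$ by finitely many foliated charts with transversal coordinates $w_j$ defining $Y$, such that the pairwise intersections on $Y$ are connected. Near $Y$ we have $w_j=g_{jk}(w_k)$, where $g_{jk}$ is a germ of biholomorphism of $(\mathbb C,0)$. Write $|s|^2=\rho_j(w_j)$. Then $\rho_j\circ g_{jk}=\rho_k$, and $\rho_j$ has a non-degenerate minimum at $0$. For small $\varepsilon$, the sets $D_j:=\{\rho_j<\varepsilon\}$ are Jordan domains and $g_{jk}(D_k)=D_j$. As in the classical linearization of a stable fixed point, compose $w_j$ with a Riemann map of $D_j$ onto the unit disc fixing $0$. All $g_{jk}$ become rotations, so $[Y]$ is unitary flat near $Y$.

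The form $\theta$ is closed and is a multiple of $\ii dw_j\wedge d\overline{w_j}$. So it is the pull-back of a smooth form $\theta_j$ in the variable $w_j$. Fix a small $r>0$, and let $u_j$ solve $dd^cu_j=\theta_j$ on $\{|w_j|<r\}$ with boundary value zero. By uniqueness, $u_j\circ g_{jk}=u_k$. Hence the $u_j(w_j)$ define a smooth function $u$ near $Y$ with $dd^cu=\theta$. The metric of $L$ multiplied by $e^u$ is flat.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{thm:keel}}

\begin{lemma}\label{lem:cover}
Let $G=\sum g_iE_i$ be a non-zero effective divisor with simple normal crossing support $E$ on a projective manifold $X$. Assume that $L^m\otimes[G]^{-1}$ is ample for some $m>0$, and that $L$ is semi-positive on the reduced divisor $E$. Then there is a finite surjective morphism $f\colon X'\to X$ from a projective manifold such that $f^*L$ is semi-positive and each $f^{-1}(E_i)_{\rm red}$ is smooth.
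\end{lemma}

\begin{proof}
First, $L$ is nef. Its pull-back to the normalization of a curve in $E$ is semi-positive. On any other curve $C$ we have $m(L.C)>(G.C)\geq0$.

Put $k:=2\max g_i$. Kawamata's covering theorem \cite[Proposition 4.1.12]{Laz} gives a finite surjective morphism $f$ from a projective manifold with $f^*E_i=kE_i'$, where the $E_i'$ are smooth. Put $G':=\sum g_iE_i'$. The bundle $A':=f^*L^m\otimes[G']^{-1}$ is ample, because
\[
(A')^k=f^*(L^m\otimes[G]^{-1})\otimes f^*L^{m(k-1)}.
\]
As $2G'\leq f^*E$, the bundle $f^*L$ is semi-positive on $2G'$. Apply Theorem \ref{thm:extension} to the canonical section of $[G']=f^*L^m\otimes(A')^{-1}$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f\colon X'\to X$ be a generically finite surjective morphism of connected projective manifolds. If $f^*L$ is semi-positive, then $L$ has a metric with continuous plurisubharmonic weights.
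\end{lemma}

\begin{proof}
Write the semi-positive metric as $e^{-u}f^*h_0$, where $h_0$ is a smooth metric on $L$. On each fibre of $f$, the function $u$ is plurisubharmonic and hence locally constant. So $u$ descends to a continuous function on the Stein factorization $X''$ of $f$. The finite map $X''\to X$ is proper and open. Hence $v(x):=\max_{f^{-1}(x)}u$ is continuous. The weights of $e^{-v}h_0$ are plurisubharmonic on the Zariski open set over which $f$ is an unramified covering. Being continuous, they are plurisubharmonic everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:keel}]
We may assume that $L$ is not ample. Choose $m>0$ and an ample $A$ such that $\mathbb B_+(L)$ is the base locus of $L^m\otimes A^{-1}$. Let $\mu$ be a log resolution of the base ideal by blow-ups with centers over $\mathbb B_+(L)$. Let $F$ be the fixed divisor, so that $\mu^*(L^m\otimes A^{-1})\otimes[F]^{-1}$ is globally generated. There are $\ell>0$ and an effective $\mu$-exceptional divisor $F'$ such that $\mu^*A^\ell\otimes[F']^{-1}$ is ample.

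Put $G:=\ell F+F'$. Then $\mu^*L^{\ell m}\otimes[G]^{-1}$ is ample. The support of $G$ is the simple normal crossing divisor $\mu^{-1}(\mathbb B_+(L))_{\rm red}$, and $\mu^*L$ is semi-positive on it by pull-back. Now apply Lemmata \ref{lem:cover} and \ref{lem:descent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

If $E$ is empty, then $L$ is ample and there is nothing to prove. Assertion $(i)$ is Proposition \ref{prop:2Z}.

We prove $(ii)$. By \S\ref{sec:curves}, $A:=L^m\otimes[Z]^{-1}$ is nef and big with null locus $B$ for large $m$. We claim that $A$ has a semi-positive metric whose curvature is positive outside $B$. If $B$ is empty, $A$ is ample. Otherwise, $A^{m'}\otimes[G]^{-1}$ is ample for some $m'>0$ and some effective $G$ with support $B$. As $A$ is trivial near $B$, it is unitary flat on $2G$. The claim follows from Proposition \ref{prop:ext}, applied to $A$, this ample bundle and the canonical section of $[G]$.

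Assume that $L$ is unitary flat on $2Z$. The connected components of $B$ are simply connected, so $L|_{2Z}$ has a flat unitary frame on a small neighborhood $U$ of $B$ as in \S\ref{sec:curves}. The bundle $L\otimes[Z]^{-2}$ is trivial on $U$, so its first cohomology on $U$ vanishes. Hence this frame lifts to a section of $L$ on $U$, which is a frame near $B$.

In the construction of \eqref{eq:patch}, use this frame on one of the sets $V_j$, and choose the others disjoint from a smaller neighborhood of $B$. We obtain a metric on $L$ which is flat near $B$ and has weights in $\cE(\cO(-2Z))$. Proposition \ref{prop:ext}, applied to the canonical section of $[Z]=L^m\otimes A^{-1}$, shows that $L$ is semi-positive. If the $E_i$ are disjoint, then $Z=E$ and $B=\emptyset$. This proves $(ii)$.

In $(iii)$, the null locus of $\mu^*L$ is $\widetilde E$. So $(d)$ implies $(c)$ by \S\ref{sec:curves} and Lemma \ref{lem:cover}. Lemma \ref{lem:descent} shows that $(c)$ implies $(b)$, and $(b)$ implies $(a)$. Assume $(a)$. The pulled back weights are locally bounded, so they restrict to subharmonic functions on the components of $\widetilde E$. In the proof of Proposition \ref{prop:2Z}, Step 2 and the reduced case of Step 1 use only these restrictions. They give $(d)$. \qed

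\begin{example}
Blow up $\mathbb P^2$ at twelve distinct smooth points of an irreducible cubic, as in Zariski's example. Let $C$ be the strict transform of the cubic, $H$ the pull-back of a line, and $L:=[H+C]$. Then $L$ is nef and big with null locus $C$, and $(C^2)=-3$. As $H^1(C,\cO_C(-C))=0$, flatness on $2C$ is equivalent to flatness on $C$. So $L$ is always semi-positive if $C$ is smooth. If $C$ is nodal, $L$ is semi-positive exactly when $L|_C\in{\rm Pic}^0(C)=\mathbb C^*$ has modulus one. If $C$ is cuspidal, $L$ is semi-positive exactly when $L|_C$ is trivial. In the cuspidal case $L$ always has continuous plurisubharmonic weights, since $\widetilde E$ is a tree of rational curves.
\end{example}

\subsection{Proof of Corollary \ref{cor}}

$(i)$ Take the example of \cite[Example 4.1]{K21}. It consists of a ruled surface $\pi\colon X\to C$ over a curve of genus two, a section $Y$ with $N_{Y/X}=K_C^{-1}$, and the nef and big bundle $L=[Y]\otimes\pi^*K_C$. It satisfies $u_1(Y,X,L)\neq0$, so $L$ is not semi-positive on any neighborhood of $Y$. The null locus is $Y$, and $L|_Y$ is trivial. Lemma \ref{lem:cover} gives a finite morphism $f$ such that $f^*L$ is semi-positive and $Y':=f^{-1}(Y)_{\rm red}$ is smooth. The bundle $f^*L$ is trivial on $Y'$.

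Suppose that $f^*L$ is unitary flat near every component of $Y'$. Then it has a flat metric $e^{-u}f^*h_0$ on $f^{-1}(V)$, where $V$ is a neighborhood of $Y$ and $h_0$ is a smooth metric on $L$. Let $v$ be the mean of $u$ over the fibres of $f$, counted with multiplicity. The weights of $e^{-v}h_0$ are continuous, and pluriharmonic outside the branch locus. Hence they are pluriharmonic on $V$. So $L$ is semi-positive on $V$, a contradiction.

\smallskip
$(ii)$ The case $(Y^2)>0$ is Theorem \ref{thm:flat} $(i)$.

Let $(Y^2)\leq\min\{-1,-g\}$. Then $H^1(Y,N_{Y/X}^{-k})=0$ for all $k\geq2$. By Grauert's comparison theorem, $R^1\nu_*\cO(-2Y)=0$ for the contraction $\nu$ of $Y$. If $L$ is semi-positive, then $u_1=0$. So $e_k/e_j=t_{jk}\exp a_{jk}$, with $t_{jk}\in\mathrm U(1)$ and a cocycle $\{a_{jk}\}$ in $\cO(-2Y)$. This cocycle is a coboundary near $Y$, so $L$ is unitary flat there.

Let $(Y^2)=0$. If $[Y]$ is unitary flat near $Y$, Theorem \ref{thm:flat} $(ii)$ applies. It remains to treat a pair of finite type $n$. We use \S\ref{sec:stokes} with $\Gamma=1$, and with a metric on $[Y]$ whose weights lie in $\cE(\cI_Y^n)$. Then $\Theta=O(|w|^{n-1})$. Put $\varepsilon:=e^{-T/2}$. The set $\{\psi>T\}$ is a tube of radius $O(\varepsilon)$, so
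\[
\int_{\{\psi>T\}}|\Theta\wedge\theta|=O(\varepsilon^{n+1}).
\]
By \eqref{eq:stokes}, the integral of $\ii\partial\psi\wedge\db\psi\wedge\theta$ over $\{T+1\leq\psi\leq T+2\}$ is also $O(\varepsilon^{n+1})$. Fix a smooth function $\tau\geq0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\tau_T:=\tau(\psi-T)$, the two estimates give $\int|dd^c\tau_T\wedge\theta|=O(\varepsilon^{n+1})$.

Let $\Phi$ be Ueda's function from \S\ref{sec:curves} with $a=n+1/2$, and shrink $V$ so that $\Phi$ is defined on $\overline V\setminus Y$. For large $c$, the plurisubharmonic function $v:=\max\{\Phi-c,0\}$ on $V\setminus Y$ vanishes near $\partial V$. On the support of $dd^c\tau_T$ it is $O(\varepsilon^{-a})$. Therefore
\[
\int\tau_T\,dd^cv\wedge\theta=\int v\,dd^c\tau_T\wedge\theta=O(\varepsilon^{1/2}).
\]
Letting $T\to\infty$, we find that the positive measure $dd^cv\wedge\theta$ is zero. Since $\Phi$ is strictly plurisubharmonic, $\theta=0$ on $\{\Phi>c\}$. So $L$ is flat near $Y$.

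\smallskip
$(iii)$ Let $Y$ be a hyperelliptic curve of genus $g$, let $P$ be a Weierstrass point, and put $N:=\cO_Y(-eP)$. The group $H^1(Y,N^{-2})$ is dual to $H^0(Y,\cO_Y((2g-2-2e)P))\neq0$. Take a cocycle $\{\xi_{jk}\}$ representing a non-zero class, and regard each $\xi_{jk}$ as a fibrewise quadratic function on the total space of $N$. Define $L$ by $e_k/e_j=\exp\xi_{jk}$. Then $L$ is trivial on twice the zero section $Y$. By Theorem \ref{thm:negative}, $L$ is semi-positive on a neighborhood $X$ of $Y$.

Suppose that $L$ is unitary flat near $Y$. As $L|_Y$ is trivial, so is the monodromy. Thus $L$ has a nowhere vanishing section near $Y$. After scaling, we may write it as $e_j\exp b_j$ with $b_j|_Y=0$. Then $\xi_{jk}=b_j-b_k$. Taking the fibrewise quadratic terms shows that $\{\xi_{jk}\}$ is a coboundary, a contradiction. \qed

\section{Problems}

For an arbitrary null locus on a surface, flatness on $2Z$ is necessary for semi-positivity. By Theorem \ref{thm:extension}, flatness on $2G$ is sufficient, for any $G$ as in \S\ref{sec:curves}. Outside the range of Theorem \ref{thm:surface} $(ii)$, our only exact criterion is semi-positivity on $2G$, which is an analytic condition.

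\begin{problem}
Find an algebraic criterion for semi-positivity when $B$ contracts to a non-rational singularity.
\end{problem}

For curves in surfaces, Corollary \ref{cor} leaves one case of Conjecture \ref{conj} undecided. By Theorem \ref{thm:flat} $(ii)$, the bundle $[Y]$ itself is not semi-positive in that case.

\begin{problem}
Does Conjecture \ref{conj} hold for every $L$ when $(Y,X)$ is of class $(\gamma)$?
\end{problem}

In higher dimensions there is room between Theorems \ref{thm:negative} and \ref{thm:flat}.

\begin{problem}
Let $Y$ be a hypersurface whose conormal bundle is pseudo-effective, but neither ample nor numerically trivial. Which line bundles with topologically trivial restriction to $Y$ are semi-positive near $Y$?
\end{problem}

\end{document}
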